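\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[On the Fernandes--Sampaio characterization of smoothness]
{On the Fernandes--Sampaio characterization of smoothness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
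We give a short proof of the theorem of Fernandes and Sampaio that characterizes smoothness among Lipschitz normally embedded complex analytic germs with simply connected link. One triangulation produces a map from the link onto the link of the tangent cone, and each metric hypothesis of the theorem forces homology groups of its fibres to vanish. The proof also shows that a complex analytic set which is a locally linearly contractible homology manifold is smooth, with no further hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of D. Mumford \cite{Mumford}, a point of a normal complex surface is smooth as soon as its link is simply connected. In higher dimensions the topology of the link is not enough: E. Brieskorn \cite{Brieskorn} found isolated singularities whose links are topological spheres. Cones behave better, since D. Prill \cite{Prill} showed that {\it a $k$-dimensional complex cone with $(2k-2)$-connected link is linear}.

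Metric hypotheses allow one to pass from a germ to its tangent cone, where Prill's theorem applies. This is how Lipschitz regular germs were shown to be smooth in \cite{BFLS} and \cite{Sampaio16}. A. Fernandes and J. E. Sampaio \cite{FS} then obtained a metric version of Mumford's theorem in all dimensions, which is Theorem \ref{main} below. Our purpose is to prove it in a simpler way.

The proof in \cite{FS} carries topology to the tangent cone by three separate methods. For the fundamental group, it combines a theorem on links of normally embedded sets \cite{MS} with a quantitative stability theorem for Hausdorff limits. For homology manifolds, it verifies Ahlfors regularity and rectifiability in order to apply a result of \cite{HK}. For sets without choking cycles, it applies a convergence theorem of Whyburn \cite{Whyburn}. We replace all three by a single statement, proved with one triangulation and the Mayer--Vietoris sequence.

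To state it, let $L_0(X)$ be the link of $X$ at $0$ and let $X_0$ be the link of its tangent cone. Roughly speaking, $X$ has the {\it filling property} $(F_i)$ if $i$-cycles of size $o(t)$ at distance $t$ from the origin bound chains of size $o(t)$ (see Definition \ref{def:filling}). Each metric hypothesis in \cite{FS} gives such a property directly from its definition. In Section \ref{sec:stability} we prove the following.

\begin{customthm}{\ref*{stability}}
Let $X\subset\R^n$ be a closed subanalytic set having $0$ as a non-isolated point, and let $j\geq1$. If $X$ satisfies $(F_i)$ for $0\leq i<j$, then there is a map $L_0(X)\to X_0$ that induces an isomorphism on $H_i$ for $i<j$ and an epimorphism on $H_j$.
\end{customthm}

In Section \ref{sec:smoothness} we deduce the main theorem of \cite{FS}. Its terms are defined in Section \ref{sec:prelim}.

\begin{customthm}{\ref*{main}}
Let $X\subset\CC^m$ be a complex analytic set of dimension $k>1$ at $0$. Suppose that $X$ is Lipschitz normally embedded at $0$ and that $L_0(X)$ is simply connected. Then the following are equivalent:
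\begin{enumerate}
\item near $0$, $X$ is a locally linearly contractible homology $2k$-manifold;
\item $X$ has no choking cycles at $0$, and $H_j(L_0(X))=0$ for $2\leq j\leq 2k-2$;
\item $H_j(X_0)=0$ for $2\leq j\leq 2k-2$;
\item $X$ is smooth at $0$.
\end{enumerate}
When they hold, the link is diffeomorphic to $\Sp^{2k-1}$.
\end{customthm}

The proof shows that (1) implies (4) without either of the two standing hypotheses (Corollary \ref{criterion}). We also recover the criterion of \cite{FS} for locally metrically conical isolated singularities (Theorem \ref{conical}). No result of \cite{FS} is used. In particular, we do not need its stability theorem for fundamental groups, and we do not reprove it.

Several ideas are borrowed. Collapsing a nearby fibre onto a special one is classical in singularity theory (see \cite{LM}), and our formula for the collapse is the usual one for regular neighbourhoods. The Mayer--Vietoris step is an elementary case of the mapping theorem of Vietoris \cite{Vietoris}. The homological form of Prill's theorem (Lemma \ref{cone}), and the use of the Gysin sequence to prove it, are found in Sampaio's note \cite{Sampaio26}, after earlier versions in \cite{FHPS} and \cite{Sampaio25}. We shorten that proof by running the sequence down to degree zero, which removes the need for stabilization, the Andreotti--Frankel theorem and Alexander duality. Finally, the covering argument in Lemma \ref{sheets} is the one of \cite{BFLS} and \cite{FS}, with a step added for sets that are not pure-dimensional.

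\section{Preliminaries}\label{sec:prelim}

Distances are Euclidean, and $B_r(p)$ is an open ball. Homology is singular with integer coefficients. Cycles are reduced, so the coefficients of a $0$-cycle add up to zero, and $|\xi|$ is the support of a chain $\xi$. Simply connected spaces are path connected.

Let $X\subset\R^n$ be subanalytic and closed near a non-isolated point $0\in X$. For $t>0$ put
$$X_t=(\tfrac1tX)\cap\Sp^{n-1}.$$
The {\bf link} $L_0(X)$ is $X_t$ for small $t>0$. Let $X_0$ be the set of limits of $x/\|x\|$ as $x\to0$ in $X\setminus\{0\}$. The {\bf tangent cone} $C(X,0)$ is the union of the rays through $X_0$. By curve selection, for each $v\in X_0$ and all small $t>0$ there are points $p_t\in X$ with
\begin{equation}\label{eq:arc}
\|p_t\|=t\quad\mbox{and}\quad p_t=tv+o(t).
\end{equation}

The next three definitions are those used in \cite{FS}. Choking cycles originate in \cite{BFGO}.

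\begin{definition}
$X$ is {\bf Lipschitz normally embedded (LNE) at $0$} if $0$ has a neighbourhood in $X$ in which any two points $p,q$ are joined by a path of length at most $C\|p-q\|$, for a fixed constant $C$.
\end{definition}

\begin{definition}
An open subset $U$ of $X$ is {\bf locally linearly contractible (LLC)} if each compact $K\subset U$ admits $r_K>0$ and $C_K\geq 1$ such that $U\cap B_r(p)$ is contractible inside $U\cap B_{C_Kr}(p)$ whenever $p\in K$ and $0<r<r_K$. It is a {\bf homology $d$-manifold} if $H_*(U,U\setminus\{p\})\cong H_*(\R^d,\R^d\setminus\{0\})$ for all $p\in U$. We say that $X$ has one of these properties {\bf at $0$} if some open neighbourhood of $0$ in $X$ has it.
\end{definition}

\begin{definition}
A family of $i$-cycles $\xi_t$ in $X_t$, defined for all small $t>0$, is a family of {\bf choking cycles at $0$} if $\diam|\xi_t|\to0$ as $t\to0$, while $\liminf_{t\to0}\diam|\eta_t|>0$ for every family of chains $\eta_t$ in $X_t$ with $\partial\eta_t=\xi_t$.
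\end{definition}

The metric hypotheses will enter only through the following property.

\begin{definition}\label{def:filling}
A family of cycles $\xi_t$ in $X_t$, defined for all small $t>0$, {\bf shrinks to} $v\in X_0$ if every neighbourhood of $v$ contains $|\xi_t|$ for all small $t$. We say that $X$ satisfies $(F_i)$ if, for every $v\in X_0$, every family of $i$-cycles $\xi_t$ shrinking to $v$ and every $c>0$, there are arbitrarily small $t>0$ for which the rescaled cycle $t\xi_t$ bounds in $X\cap B_{ct}(tv)$.
\end{definition}

\begin{lemma}\label{metric}
\begin{itemize}
\item[(a)] If $X$ is LNE at $0$, it satisfies $(F_0)$.
\item[(b)] If $X$ is LLC at $0$, it satisfies $(F_i)$ for all $i\geq0$.
\item[(c)] If $X$ has no $i$-dimensional choking cycles at $0$, it satisfies $(F_i)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\xi_t$ shrink to $v$. We may assume that $\xi_t\neq0$ for all small $t$, and we choose $p_t\in|t\xi_t|$. Then $p_t=tv+o(t)$ and $\diam|t\xi_t|=o(t)$. It suffices to bound $t\xi_t$ by a chain of diameter $o(t)$ along some sequence $t\to0$, since the support of such a chain contains $p_t$. In (a), join $p_t$ to the other points of $|t\xi_t|$ by paths of length $o(t)$. In (b), contract a ball of radius $o(t)$ about $p_t$ that contains $|t\xi_t|$. In (c), the chains exist because $\xi_t$ is not a choking family.
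\end{proof}

Besides basic algebraic topology and the degree of a projective variety, we use three standard results.

\begin{itemize}
\item[(A)] If $h$ is a continuous subanalytic function on a compact subanalytic set, then the set has a finite triangulation in which $h$ is affine on every simplex (\cite{Shiota}; see also \cite[Chapter 4]{Coste}).
\item[(B)] The tangent cone of a complex analytic germ is a complex algebraic cone of the same dimension \cite[\S8]{Chirka}.
\item[(C)] Let $(X,0)\subset\CC^m$ be a complex analytic germ of pure dimension $k$, and let $P$ be a linear projection onto a $k$-plane such that $0$ is isolated in $X\cap\ker P$. Then there are arbitrarily small representatives $X$ which $P$ maps properly onto a ball. Over the complement of a proper analytic subset $\Sigma$ of the ball, this map is a finite holomorphic covering, and $X\setminus P^{-1}(\Sigma)$ is dense in $X$ \cite[\S3]{Chirka}.
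\end{itemize}

\section{Filling properties and stability of homology groups}\label{sec:stability}

In a finite simplicial complex, the {\bf star} $U_v$ of a point $v$ is the union of the open simplices whose closures contain $v$. Stars are open and contractible, there are finitely many of them, and the intersection of two stars is a star or is empty.

\begin{lemma}\label{collapse}
Let $X$ be as in Section \ref{sec:prelim}. There are a triangulation of $X_0$, a compact metric space $L$, a number $\delta>0$ and maps $\phi_t\colon L\to X_t$, $0\leq t\leq\delta$, with $\phi_t(y)$ continuous in $(y,t)$, such that:
\begin{itemize}
\item[(a)] $\phi_t$ is a homeomorphism for $t>0$, and $\phi_0$ is surjective;
\item[(b)] for each $v\in X_0$, the set $\phi_0^{-1}(U_v)$ deformation retracts onto $\phi_0^{-1}(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
For small $\varepsilon>0$, let $\widehat X$ be the closure of $\{(u,t)\in\Sp^{n-1}\times(0,\varepsilon];\ tu\in X\}$. It is compact and subanalytic, and the level sets of the height $h(u,t)=t$ are the sets $X_t$, $0\leq t\leq\varepsilon$. By (A), we may regard $\widehat X$ as a finite simplicial complex with $h$ affine on each simplex. Then $X_0$ is the subcomplex spanned by the vertices of height zero. Let $Q$ be the subcomplex spanned by the other vertices, and take $0<\delta<\min_Qh$. Define
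$$L=\{(a,b)\in X_0\times Q;\ a\mbox{ and }b\mbox{ lie in a common closed simplex}\},$$
$$\phi_t(a,b)=\Big(1-\frac{t}{h(b)}\Big)a+\frac{t}{h(b)}\,b,$$
where the combination is taken in that simplex. The set $L$ is compact, $\phi_t(a,b)$ has height $t$, and $\phi_0(a,b)=a$.

A point of height $t\in(0,\delta]$ lies neither in $X_0$ nor in $Q$. Grouping its barycentric coordinates according to the two kinds of vertices, we write it in exactly one way as $(1-s)a+sb$ with $(a,b)\in L$ and $0<s<1$. Necessarily $s=t/h(b)$. So $\phi_t$ is a continuous bijection between compact spaces, hence a homeomorphism. The compact set $\bigcup_t\phi_t(L)\subset\widehat X$ contains $h^{-1}((0,\delta])$ and therefore its closure, so $\phi_0$ is surjective.

A closed simplex that contains a point $a\in U_v$ also contains $v$. Hence $(a,b)\mapsto((1-s)a+sv,b)$, $0\leq s\leq1$, is the deformation required in (b).
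\end{proof}

In particular, $L$ is the link, and $(y,t)\mapsto t\phi_t(y)$ identifies $X\cap\overline{B_\delta(0)}$ with the cone over $L$. This gives
\begin{equation}\label{eq:local}
H_{i+1}(X,X\setminus\{0\})\cong\widetilde H_i(L),
\end{equation}
as well as a continuous map $\theta\colon X\cap\overline{B_\delta(0)}\setminus\{0\}\to L$ with $\theta(t\phi_t(y))=y$.

\begin{theorem}\label{stability}
Let $X\subset\R^n$ be a closed subanalytic set having $0$ as a non-isolated point, and let $j\geq1$. If $X$ satisfies $(F_i)$ for $0\leq i<j$, then $\phi_0\colon L\to X_0$ induces an isomorphism on $H_i$ for $i<j$ and an epimorphism on $H_j$.
\end{theorem}
\begin{proof}
We first work over one star.

\begin{claim}\label{acyclic}
If $v\in X_0$ and $N=\phi_0^{-1}(U_v)$, then $\widetilde H_i(N)=0$ for $0\leq i<j$.
\end{claim}
\begin{proof}
There is $c\in(0,1)$ such that $\theta(X\cap B_{ct}(tv))\subset N$ for all small $t$. Otherwise there would be $y_\nu\in L\setminus N$ and $t_\nu\to0$ with $\phi_{t_\nu}(y_\nu)\to v$. Since $L\setminus N$ is compact, it would contain a point $y$ with $\phi_0(y)=v$, which is absurd.

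By Lemma \ref{collapse}(b), any class in $\widetilde H_i(N)$ is represented by a cycle $\xi$ in $\phi_0^{-1}(v)$. The cycles $\xi_t=\phi_t(\xi)$ shrink to $v$. By $(F_i)$, $t\xi_t$ bounds in $X\cap B_{ct}(tv)$ for arbitrarily small values of $t$. Applying $\theta$, we see that $\xi$ bounds in $N$.
\end{proof}

Call an open set $U\subset X_0$ {\it good} if $H_i(\phi_0^{-1}(U))\to H_i(U)$ is bijective for $i<j$ and surjective for $i=j$. The empty set is good. Stars are good by Claim \ref{acyclic}, since they are contractible and have non-empty preimages. If $U$, $U'$ and $U\cap U'$ are good, then so is $U\cup U'$, by the Mayer--Vietoris sequences and the five lemma. A star meets a union of $r$ stars in a union of at most $r$ stars. By induction on $r$, every union of stars is good. In particular, $X_0$ is good.
\end{proof}

\section{On the characterization of smooth points}\label{sec:smoothness}

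We now come to the main theorem of \cite{FS}.

\begin{theorem}[Fernandes--Sampaio]\label{main}
Let $X\subset\CC^m$ be a complex analytic set of dimension $k>1$ at $0$. Suppose that $X$ is LNE at $0$ and that $L_0(X)$ is simply connected. Then the following are equivalent:
\begin{enumerate}
\item $X$ is an LLC homology $2k$-manifold at $0$;
\item $X$ has no choking cycles at $0$, and $H_j(L_0(X))=0$ for $2\leq j\leq 2k-2$;
\item $H_j(X_0)=0$ for $2\leq j\leq 2k-2$;
\item $X$ is smooth at $0$.
\end{enumerate}
When they hold, $X_t$ is diffeomorphic to $\Sp^{2k-1}$ for all small $t>0$.
\end{theorem}

Condition (2) appears in \cite{FS} both with $H_j$ and with $\pi_j$. The two forms are equivalent by the Hurewicz theorem. The complex structure is used in the following two lemmas.

\begin{lemma}[cf. \cite{Prill,Sampaio26}]\label{cone}
Let $V\subset\CC^m$ be a complex algebraic cone of dimension $k\geq1$, and let $M=V\cap\Sp^{2m-1}$. If $\widetilde H_j(M)=0$ for $0\leq j\leq2k-2$, then $V$ is a linear subspace.
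\end{lemma}
\begin{proof}
The projectivization $Y$ of $V$ is connected. The Hopf bundle restricts to a circle bundle $M\to Y$ whose Euler class is, up to sign, the hyperplane class $\alpha\in H^2(Y)$. In the Gysin sequence
$$H_{2i}(M)\longrightarrow H_{2i}(Y)\xrightarrow{\ \cap\,\alpha\ }H_{2i-2}(Y)\longrightarrow H_{2i-1}(M),$$
the outer terms vanish for $1\leq i\leq k-1$. Composing down to $H_0(Y)=\Z$, we find that the degree $\langle\alpha^i,\cdot\rangle\colon H_{2i}(Y)\to\Z$ is an isomorphism for $0\leq i\leq k-1$.

Let $Z$ be an irreducible component of $Y$, of dimension $i$, and let $z$ be a smooth point of $Z$ that lies on no other component. The map
$$\lambda\colon H_{2i}(Y)\to H_{2i}(Y,Y\setminus\{z\})\cong\Z$$
sends the fundamental class $[Z]$ to a generator. So $[Z]$ generates $H_{2i}(Y)\cong\Z$. Hence $Z$ has degree one, that is, every component is linear. Now let $\Lambda$ be a component of dimension $k-1$ and let $\Pi\subset\Lambda$ be a projective $i$-plane. Then $[\Pi]=[Z]$, since both have degree one. Thus $\lambda[\Pi]\neq0$, which forces $z\in\Pi\subset\Lambda$. Therefore $Z=\Lambda$, and so $Y=\Lambda$.
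\end{proof}

\begin{lemma}[cf. \cite{BFLS}]\label{sheets}
Let $X\subset\CC^m$ be a complex analytic set of dimension $k\geq1$ at $0$. If $X$ satisfies $(F_0)$ and $V=C(X,0)$ is a linear subspace, then $X$ is smooth at $0$.
\end{lemma}
\begin{proof}
We use $(F_0)$ in this form: if $p_t,q_t\in X$ satisfy \eqref{eq:arc} for the same $v$, and $c>0$, then for arbitrarily small $t$ they are joined by a path in $X\cap B_{ct}(tv)$. Note also that if a unit vector $v$ is not tangent to an analytic germ, then $B_{ct}(tv)$ misses that germ for all small $c$ and $t$.

Suppose first that the germ of $X$ is reducible. Write $X=Z\cup W$, where $Z$ is one component and the union $W$ of the others has dimension $k$. By (B), $C(W,0)=V$. Since $\dim(Z\cap W)<\dim Z$, (B) also gives a unit vector $v\in C(Z,0)\setminus C(Z\cap W,0)$. Choose $p_t\in Z$ and $q_t\in W$ as in \eqref{eq:arc}. Every path in $X$ from $p_t$ to $q_t$ meets $Z\cap W$, and so leaves $B_{ct}(tv)$ when $c$ and $t$ are small. This contradicts $(F_0)$. Hence the germ is irreducible, and in particular pure-dimensional.

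Let $P$ be the orthogonal projection onto $V$. Since $V$ is the tangent cone, $\|x-P(x)\|=o(\|x\|)$ on $X$. So (C) applies, with a representative on which $\|x\|\leq2\|P(x)\|$. Let $d$ be the number of sheets, and choose by (B) a unit vector $v\in V$ that is not tangent to $\Sigma$. For small $c,\tau>0$, the set
$$D=V\cap\bigcup_{0<t<\tau}B_{ct}(tv)$$
is convex and misses $\Sigma$. Thus $X\cap P^{-1}(D)$ has $d$ connected components, each of them a graph over $D$. In each component, the lift of $s\mapsto sv$ has the form $sv+o(s)$, so it passes through points satisfying \eqref{eq:arc}. As $B_{ct}(tv)\subset P^{-1}(D)$ for $t<\tau$, property $(F_0)$ gives $d=1$.

The inverse of $P|_X$ is therefore a bounded holomorphic map off $\Sigma$. It extends across $\Sigma$ by Riemann's theorem. By density, $X$ is the graph of a holomorphic map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
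By Lemma \ref{metric}(a), $X$ satisfies $(F_0)$.

\smallskip
\noindent{\it (1) or (2) implies (3).} In both cases $X$ satisfies every $(F_i)$, by Lemma \ref{metric}. In both cases $H_j(L)=0$ for $2\leq j\leq 2k-2$; under (1) this follows from \eqref{eq:local}. Theorem \ref{stability} gives (3).

\smallskip
\noindent{\it (3) implies (4).} Theorem \ref{stability} with $j=1$ shows that $X_0$ is connected and that $H_1(X_0)=0$. So $C(X,0)$ is linear by Lemma \ref{cone}, and $X$ is smooth at $0$ by Lemma \ref{sheets}.

\smallskip
\noindent{\it (4) implies (1), (2) and the last assertion.} Near $0$, $X$ is the graph over its tangent space $V$ of a holomorphic map $f(z)=O(\|z\|^2)$. So it is bi-Lipschitz homeomorphic to a ball, which gives (1). The set $\frac1tX$ is the graph of $f(tz)/t$, and this map extends smoothly by zero to $t=0$. Since $V$ is transverse to the unit sphere, Ehresmann's theorem gives a smooth family of diffeomorphisms
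\begin{equation}\label{eq:psi}
\psi_t\colon\Sp^{2k-1}=X_0\to X_t,\qquad 0\leq t\leq\varepsilon.
\end{equation}
They are uniformly bi-Lipschitz, by compactness. A small cycle in a round sphere bounds a chain of comparable diameter, namely its geodesic cone. So $X$ has no choking cycles, and (2) holds.
\end{proof}

\begin{remark}
Simple connectivity was used only to know that $L_0(X)$ is connected and that $H_1(L_0(X))=0$. So Theorem \ref{main}, with (2) in its homological form, holds under this weaker hypothesis.
\end{remark}

The same steps give a criterion in which normal embedding is not assumed.

\begin{corollary}\label{criterion}
Let $X\subset\CC^m$ be a complex analytic set of dimension $k\geq1$ at $0$. If $X$ satisfies $(F_i)$ for all $i\geq0$ and $\widetilde H_j(L_0(X))=0$ for $0\leq j\leq2k-2$, then $X$ is smooth at $0$. In particular, $X$ is smooth at $0$ whenever it is an LLC homology $2k$-manifold at $0$.
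\end{corollary}
\begin{proof}
Apply Theorem \ref{stability}, Lemma \ref{cone} and Lemma \ref{sheets}, in this order. For the last statement, use Lemma \ref{metric}(b) and \eqref{eq:local}.
\end{proof}

We turn to isolated singularities. Write $Cone(S)=\{tx;\ x\in S,\ 0\leq t\leq1\}$. As in \cite{FS}, a set $A$ is {\bf metrically conical at $0$} if, for some $\varepsilon>0$, there is a norm-preserving bi-Lipschitz homeomorphism from $A\cap\overline{B_\varepsilon(0)}$ onto $Cone(A\cap\partial B_\varepsilon(0))$. The set $X$ is {\bf locally metrically conical at $0$} if each $v\in X_0$ admits $r>0$ such that $X\cap Cone(B_r(v))$ is metrically conical at $0$.

\begin{theorem}[Fernandes--Sampaio]\label{conical}
Let $X\subset\CC^m$ be a complex analytic set of dimension $k\geq1$ with at most an isolated singularity at $0$. The following are equivalent:
\begin{enumerate}
\item $X$ is smooth at $0$;
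\item $X$ is locally metrically conical at $0$ and $L_0(X)$ is $(2k-2)$-connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). The link is a sphere by \eqref{eq:psi}. Given $v\in X_0$, the directions of the points of $B_{1/2}(v)$ form a spherical cap $\Gamma$ whose boundary is transverse to $X_0$. So the maps \eqref{eq:psi} can be chosen with $\psi_t(X_0\cap\Gamma)=X_t\cap\Gamma$. Then $t\psi_t(u)\mapsto t\psi_\varepsilon(u)$, for $u\in X_0\cap\Gamma$, shows that $X\cap Cone(B_{1/2}(v))$ is metrically conical.

Assume (2). By Corollary \ref{criterion}, it suffices to check $(F_i)$ for all $i\geq0$. Let $\xi_t$ be non-zero cycles shrinking to $v$, and let $A=X\cap Cone(B_r(v))$ be metrically conical. For small $t$, the set $A_t=(\frac1tA)\cap\Sp^{2m-1}$ is open in $X_t$ and contains $X_t\cap B_r(v)$. Fix a small $s>0$, so that $X_s$ is a compact smooth manifold. Metric conicality gives $C$-bi-Lipschitz homeomorphisms $g_t\colon A_t\to A_s$, with $C$ independent of $t$.

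Choose $p_t\in|\xi_t|$ and put $q_t=g_t(p_t)$. For small $t$, the cycle $g_t(\xi_t)$ lies in a contractible geodesic ball $G_t\subset X_s$ centred at $q_t$, whose radius tends to $0$. Also for small $t$, the set $A_t\cap\overline{B_{r/2}(p_t)}$ is compact, hence so is $A_s\cap\overline{B_{r/(2C)}(q_t)}$. Thus $A_s\cap G_t$ is both open and closed in $G_t$, and so $G_t\subset A_s$. Therefore $\xi_t$ bounds in $g_t^{-1}(G_t)$, a set which contains $p_t$ and whose diameter tends to $0$. This proves $(F_i)$.
\end{proof}

The filling properties cannot be omitted from Corollary \ref{criterion}.

\begin{example}[cf. \cite{BFGO}]
The singular hypersurface $X=\{x^2+y^2+z^2=w^3\}\subset\CC^4$ has a topological sphere as its link \cite{Brieskorn}. The real points of $X_t$ form $2$-spheres $\xi_t$ shrinking to $v=(0,0,0,1)$. The map $w^{-3/2}(x,y,z)$ sends $X\cap B_t(tv)$ into the complex quadric $x^2+y^2+z^2=1$. It takes $t\xi_t$ homeomorphically onto the real unit sphere, which is a deformation retract of that quadric. So $(F_2)$ fails.
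\end{example}

\end{document}
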